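\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newenvironment{question}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Prb}{\mathop{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\OPT}{\operatorname{OT}^\star}

\title{A Short Proof of the Locality Lower Bound for Open Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zamir recently proved that an open-addressed hash table that never moves its
keys cannot have expected insertion locality $o(1/\eps^2)$ at all loads
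$1-\eps$. We give a short counting proof. We insert a random half of a fixed
set of keys and compare two estimates of one potential function. This handles
all hash functions at once. The normal approximation and the convexity
reduction of the original proof are no longer needed: the only estimate used
is the size of the middle binomial coefficient.

The proof also yields Zamir's amortized and transport lower bounds, and it
reduces the required number of possible keys from $\omega(n^2)$ to $2n$, where
$n$ is the size of the table.
\end{abstract}

\section{Introduction}

An open-addressed hash table keeps its keys in one array of $n$ cells. An
insertion starts at a home location determined by the key and probes until it
settles on an empty cell. Since nearby cells share cache lines, it matters how
far the insertion strays from home. This distance is its \emph{locality}. For
linear probing at load $1-\eps$, the expected locality is
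$\Theta(1/\eps^2)$~\cite{Knu98}.

Zamir~\cite{Zam26} showed that no table without reordering improves on this
order at all loads, however it chooses its hash function and its probes. The
heart of his proof is a transport bound: moving $(1-\eps)n$ random home
locations to distinct cells takes total distance $\Omega(n/\eps)$. He first
treats uniform homes, using the Berry--Esseen theorem to show that intervals
are often overloaded. He then shows that the expected overload of a binomial
variable is convex in its parameter, and uses Jensen's inequality to pass to
arbitrary distributions.

Related bounds are known for uniform locations. If keys may only move forward,
the $\Omega(n/\eps)$ bound follows from the work of Peterson~\cite{Pet57} and
Knuth~\cite{Knu98}, as explained in~\cite{KKW26}. Kanoria~\cite{Kan21} proved
the analogous bound for matching uniform points on a segment to a larger set of
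uniform points. Krapivin, Kuszmaul, and Wang~\cite{KKW26} showed that, with
uniform hashing and $\eps$ known in advance, some insertion has expected cost
$\Omega(\eps^{-1}\sqrt{\log\eps^{-1}})$. For the general theorem we know of no
proof other than Zamir's.

\subsection{Our Results}

We reprove the main theorem of~\cite{Zam26} under a weaker assumption on the
universe of keys.

\begin{theorem*}[Locality lower bound, informal]
If there are at least $2n$ possible keys, then a table without reordering
cannot keep its expected insertion locality at $o(1/\eps^2)$ for all loads
$1-\eps$.
\end{theorem*}

The original proof assumes $\omega(n^2)$ possible keys, so that independent
samples are unlikely to repeat. Our assumption is within a factor of two of the
best possible, since $n$ possible keys can each be given a private cell. The
theorem follows from a transport bound for an arbitrary \emph{fixed} collection
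of homes.

\begin{theorem*}[Transport bound for a random half, informal]
Let $m=(1-\eps)n$, with $\eps$ small and $n\eps^2\ge1$. Give $2m$ keys any
homes in the table, and select $m$ of the keys at random. Moving the selected
keys to distinct cells takes expected total distance $\Omega(n/\eps)$.
\end{theorem*}

The transport bound of~\cite{Zam26} is the special case in which the $2m$ homes
are themselves drawn independently from one distribution.

\subsection{Overview and Organization}

Let $X_s$ be the number of selected keys in the $s$-th interval of length $L$,
and consider the potential
\[
  \Phi=\sum_s |X_s-L|.
\]
When the keys occupy distinct cells, $\Phi=\eps nL$. When they are at their
homes, $\E[\Phi]=\Omega(n\sqrt L)$, because for every hash function $X_s$ takes
each value near $L$ with probability $O(1/\sqrt L)$. Moving a key by one cell
changes $\Phi$ by at most two. For $L$ a small multiple of $1/\eps^2$, the two
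values of $\Phi$ differ by $\Omega(n/\eps)$, and the transport bound follows.

The simplification comes from counting deficits as well as overloads. A bound
on overloads needs the \emph{location} of the distribution of $X_s$. This
depends on the hash function, which is why the original proof reduces to the
uniform case. A bound on $|X_s-L|$ needs only that the distribution is
\emph{spread out} near $L$. For a random half this is a one-line count, in which
the hash function cancels.

\paragraph{Sources of the ideas.}
The reduction to transport, the use of all intervals of length
$\Theta(1/\eps^2)$, and the final summation over loads are Zamir's.
Lemma~\ref{lem:potential} is a two-sided variant of his interval overload
lemma, and bounding matching costs by local imbalances goes back at least to
Ajtai, Koml\'os, and Tusn\'ady~\cite{AKT84}. Fixing $2m$ points and randomizing
the choice of a half is the double-sample device of Vapnik and
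Chervonenkis~\cite{VC71}. Bounding point probabilities by the middle binomial
coefficient is classical, as in Erd\H{o}s~\cite{Erd45}. No result from these
papers is used in the proofs.

\medskip
Section~\ref{sec:model} fixes the model. Section~\ref{sec:transport} proves the
transport bound, and Section~\ref{sec:hashing} applies it to hash tables.
Section~\ref{sec:discussion} lists two open questions.

\section{Model, Notation, and Preliminaries}\label{sec:model}

The cells of the table form the cycle $\Zn$, with distance $|a-b|_n$. Given a
length $L<n$, let $I_s=\{s,\ldots,s+L-1\}$ for $s\in\Zn$. Throughout,
\[
  m=(1-\eps)n \qquad\text{and}\qquad c=10^{-4}.
\]
We take $\eps n$ to be an integer; Remark~\ref{rem:range} deals with rounding.

\subsection{Open addressing without reordering}

We use the model of~\cite{Zam26}, with a weaker third assumption.
\begin{itemize}
\item \textbf{No reordering.} Each inserted key is put in an empty cell and
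stays there.
\item \textbf{Stateless first probe.} The first cell probed for a key, its
\emph{home}, may depend on the key, on the table's random initialization, and
on fresh coins. It does not depend on earlier insertions.
\item \textbf{Universe.} The set $\mathcal U$ of possible keys has size at
least $2n$.
\end{itemize}
After the first probe the algorithm is unrestricted. The \emph{locality} $R_i$
of the $i$-th insertion is the largest distance from its home $H_i$ to a cell
that it inspects or uses. If the key is stored at $Y_i$, then
$R_i\ge|H_i-Y_i|_n$.

\subsection{Binomial coefficients}

We need two textbook estimates. For integers $r\ge0$ and $j\ge1$,
\begin{equation}\label{eq:binomial}
  \binom rj\le\frac{2^r}{\sqrt j}
  \qquad\text{and}\qquad
  \binom{2j}{j}\ge\frac{4^j}{2\sqrt j}.
\end{equation}
To check them, put $b_j=4^{-j}\binom{2j}{j}$, so that
$b_{j+1}/b_j=(2j+1)/(2j+2)$. Then $jb_j^2$ increases from $1/4$, which gives
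the second estimate, and $(2j+1)b_j^2$ decreases from $3/4$. The first estimate
is trivial for $r<j$, and for $r\ge j$ we have
$\binom rj\le2^rb_{\lceil r/2\rceil}\le2^r/\sqrt r\le2^r/\sqrt j$.

\section{Transport Lower Bounds}\label{sec:transport}

For a list $H=(H_1,\ldots,H_m)$ of cells, possibly with repetitions, define
\[
  \OPT(H)=\min_{Y_1,\ldots,Y_m\text{ distinct}}\ \sum_{i=1}^m|H_i-Y_i|_n .
\]
Our first lemma bounds this cost by the potential from the overview.

\begin{lemma}[Interval imbalance]\label{lem:potential}
Let $1\le L<n$, and let $X_s=\#\{i:H_i\in I_s\}$. Then
\[
  \sum_{s\in\Zn}|X_s-L|\le\eps nL+2\OPT(H).
\]
\end{lemma}

\begin{proof}
Start with the keys at optimal distinct cells $Y_1,\ldots,Y_m$, and track the
sum $\Phi$, over all $n$ intervals, of $|(\text{number of keys in }I_s)-L|$.
Initially each term is the number of empty cells in its interval. There are
$\eps n$ empty cells and each lies in $L$ intervals, so $\Phi=\eps nL$.

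Now walk the keys back to $H_1,\ldots,H_m$, using $\OPT(H)$ unit steps in
total. In each step a key leaves one interval and enters one interval, so
$\Phi$ grows by at most two.
\end{proof}

A \emph{random half} of a set of size $2m$ is a uniformly random subset of size
$m$. The bound in the next lemma does not depend on the size of $A$, and this
is what makes the hash function irrelevant.

\begin{lemma}[Point probabilities of a random half]\label{lem:half}
Let $S$ be a random half of a set $U$ of size $2m$. For every $A\subseteq U$
and every integer $1\le k\le m/2$,
\[
  \Prb\bigl[|S\cap A|=k\bigr]\le\frac{3}{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Write $a=|A|$. By~\eqref{eq:binomial}, the probability is
\[
  \frac{\binom ak\binom{2m-a}{m-k}}{\binom{2m}{m}}
  \le\frac{2^a}{\sqrt k}\cdot\frac{2^{2m-a}}{\sqrt{m-k}}
     \cdot\frac{2\sqrt m}{4^m}
  =\frac{2}{\sqrt k}\sqrt{\frac{m}{m-k}}
  \le\frac3{\sqrt k}. \qedhere
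\]
\end{proof}

It remains to choose $L$.

\begin{theorem}[Transport bound for a random half]\label{thm:transport}
Suppose that $\eps\le1/600$ and $n\eps^2\ge1$. Let $|U|=2m$, let $h:U\to\Zn$ be
any function, and let $S$ be a random half of $U$. Then the list
$H=(h(u))_{u\in S}$ satisfies
\[
  \E[\OPT(H)]\ge\frac{cn}{\eps}.
\]
\end{theorem}

\begin{proof}
Take
\[
  t=\left\lfloor\frac1{600\eps}\right\rfloor\ge\frac1{1200\eps},
  \qquad L=150t^2,
\]
so that $\eps L\le t/4$. The $2t-1$ integers $k$ with $|k-L|<t$ all satisfy
$144t^2\le k\le151t^2\le m/2$, where the last inequality uses $n\eps^2\ge1$.
By Lemma~\ref{lem:half} with $A=h^{-1}(I_s)$, the count $X_s$ equals each of
them with probability at most $1/(4t)$. So $|X_s-L|\ge t$ with probability at
least $1/2$, for every $s$. Lemma~\ref{lem:potential} now gives
\[
  \frac{nt}{2}\le\sum_{s\in\Zn}\E|X_s-L|\le\frac{nt}{4}+2\E[\OPT(H)].
\]
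Therefore $\E[\OPT(H)]\ge nt/8\ge n/(9600\eps)\ge cn/\eps$.
\end{proof}

The next two statements are not needed for the main theorem. They show that
the transport bound of~\cite{Zam26} is recovered in full.

\begin{corollary}[Independent homes]\label{cor:iid}
For $\eps$ and $n$ as above, if $H_1,\ldots,H_m$ are independent samples from
any distribution $\mathcal D$ on $\Zn$, then $\E[\OPT(H)]\ge cn/\eps$.
\end{corollary}

\begin{proof}
Obtain the $m$ samples by drawing $2m$ independent samples and keeping a random
half. Condition on the $2m$ samples and apply Theorem~\ref{thm:transport}.
\end{proof}

\begin{remark}[Constant slack and rounding]\label{rem:range}
\normalfont
Theorem~\ref{thm:transport}, and hence its consequences, also hold for
$1/600<\eps\le1/8$. Pairing keys with a common home leaves at most one key per
cell unpaired, so $U$ contains at least $(2m-n)/2\ge3n/8$ disjoint such pairs.
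Each pair lies in $S$ with probability $(m-1)/(4m-2)\ge1/5$, and then one of
its keys must move. The expected cost is thus at least $3n/40>cn/\eps$.

If $m=\lfloor(1-\eps)n\rfloor$ with $\eps\le1/10$ and $n\eps^2\ge1$, apply the
results with the exact slack $1-m/n$, which lies between $\eps$ and $1.1\eps$.
\end{remark}

\section{Hashing Lower Bounds}\label{sec:hashing}

Call $f:(0,1]\to\mathbb R_+$ a \emph{locality profile} of an algorithm if, for
all sufficiently large $n$, each insertion made at load $1-x$ has expected
locality at most $f(x)$. We use this guarantee only when the input is a
uniformly random sequence of distinct keys. A guarantee for every fixed
sequence implies that one by averaging.

\begin{theorem}[Locality lower bound]\label{thm:main}
Every locally bounded locality profile $f$ of an open-addressing algorithm
without reordering satisfies
\[
  \limsup_{x\to0^+}x^2f(x)\ge c .
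\]
In particular, no such profile is $o(x^{-2})$.
\end{theorem}

As in~\cite{Zam26}, we first bound the total locality of all insertions.

\begin{theorem}[Amortized lower bound]\label{thm:amortized}
Suppose that $\eps\le1/600$ and $n\eps^2\ge1$. Insert a uniformly random
sequence of $m$ distinct keys from $\mathcal U$. Every open-addressing
algorithm without reordering, even one that knows $m$ and $\eps$, has
\[
  \sum_{i=1}^m\E[R_i]\ge\frac{cn}{\eps}.
\]
\end{theorem}

\begin{proof}
Generate the input by choosing a uniformly random set $U\subseteq\mathcal U$ of
$2m$ keys and inserting a random half $S$ of $U$ in random order. Since first
probes are stateless and no key is inserted twice, we may toss the coins for
the first probe of every key of $U$ in advance. Condition on $U$, on the
initialization, and on these coins. The homes are now given by a fixed function
$h:U\to\Zn$, while $S$ is still a random half of $U$.

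The keys end up in distinct cells $Y_i$, so in every execution
\[
  \sum_{i=1}^mR_i\ge\sum_{i=1}^m|H_i-Y_i|_n\ge\OPT(H).
\]
Apply Theorem~\ref{thm:transport} and average over the conditioning.
\end{proof}

The input in~\cite{Zam26} consists of $m$ independent uniform keys from a
universe of size $\omega(n^2)$. With probability $1-o(1)$ they are distinct, and
conditioned on this they have the distribution above. As localities are
nonnegative, the bound holds for that input too, up to a factor $1-o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the upper limit is less than $c$. Since $f$ is locally bounded,
there are constants $0<\eta<c$ and $M$ with $f(x)\le M+\eta/x^2$ on all of
$(0,1]$. Fix an integer $q\ge600$ with $(c-\eta)q>M$, put $\eps=1/q$, and let
$n$ be a sufficiently large multiple of $q$. The first $m$ insertions occur at
the loads $1-j/n$ with $\eps n<j\le n$. By Theorem~\ref{thm:amortized},
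\[
  \frac{cn}{\eps}
  \le\sum_{j=\eps n+1}^{n}f(j/n)
  \le Mn+\eta n^2\sum_{j>\eps n}\frac1{j^2}
  \le Mn+\frac{\eta n}{\eps}.
\]
This says that $(c-\eta)q\le M$, contrary to the choice of $q$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We made no attempt to optimize $c$. Linear probing has the locality profile
$\frac12(1+x^{-2})$~\cite{Knu98}, so the best constant in
Theorem~\ref{thm:main} is at most $1/2$.

\begin{question}
What is the smallest value of $\limsup_{x\to0^+}x^2f(x)$ that a table without
reordering can achieve?
\end{question}

Krapivin, Kuszmaul, and Wang~\cite{KKW26} expect their known-load lower bound
to extend from uniform to arbitrary hash functions. In our proof, choosing the
input as a random half made such an extension unnecessary.

\begin{question}
Does inserting a random half of a fixed set of keys force some insertion to
have expected locality $\Omega(\eps^{-1}\sqrt{\log\eps^{-1}})$, for every hash
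function?
\end{question}

\end{document}
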